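\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\lk}{\mathrm{lk}}

\title{Intrinsic $n$-linking needs only $3n$ vertices when $n$ is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for all sufficiently large $n$, the smallest complete graph which contains a non-split link of $n$ components in every embedding in $\mathbb{R}^3$ is $K_{3n}$. If every component is required to be knotted, it is $K_{7n}$. We also disprove a conjecture of Fleming and Foisy on tournaments, and answer a question of Naimi by showing that linking numbers do not detect intrinsic $n$-linking.
\end{abstract}

\maketitle

\section{Introduction}

A graph is said to be {\it intrinsically $n$-linked} if each of its embeddings in $\mathbb{R}^3$ contains a non-split link of $n$ components. Such a graph must contain $n$ disjoint cycles, and a basic problem is to find how many more vertices are needed to force $n$ cycles to be linked together. Let $f(n)$ be the least $r$ for which the complete graph $K_r$ is intrinsically $n$-linked. A cycle has at least three vertices, so $f(n)\geq 3n$. Conway and Gordon \cite{cg} and Sachs \cite{sa} proved that $f(2)=6$. On the other hand, Flapan, Naimi, and Pommersheim \cite{fnp} proved that $f(3)=10$, so the lower bound is not always attained.

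For general $n$, the work of Flapan, Foisy, Naimi, and Pommersheim \cite{ffnp} gives $f(n)\leq 7n-6$. O'Donnol \cite{od} lowered this to $4n+1$ and recorded the determination of $f(n)$ as an open problem. The best previous bounds known to us are those of Drummond-Cole and O'Donnol \cite{do}, who showed that $f(n)\leq\lfloor 7n/2\rfloor$ and that $f(n)=3n+o(n)$. In this paper we determine $f(n)$ exactly for all but finitely many $n$.

Let $C_\ell[n]$ denote the graph whose vertices form classes $V_1$, \dots, $V_\ell$ of size $n$, with every vertex of $V_i$ joined to every vertex of $V_{i+1}$ (indices mod $\ell$). Thus $C_3[n]=K_{n,n,n}$ and $C_4[n]=K_{2n,2n}$. Our main result is the following.

\begin{thm}\label{main}
For all $\ell\geq 3$ and $k\geq 1$, and all sufficiently large $n$, every embedding of $C_\ell[n]$ in $\mathbb{R}^3$ contains disjoint cycles $T_1$, \dots, $T_n$, each with one vertex in each class, such that $\lk(T_i,T_j)$ is odd whenever $i\neq j$ are at distance at most $k$ modulo $n$.
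\end{thm}

Already for $k=1$ this link is non-split. It is a necklace which passes through every vertex of the graph. For comparison, Tuffley's bound for a necklace of $n$ components is $6n$ vertices \cite[Theorem 1.1]{tu}.

Theorem \ref{main} also applies to two other problems. O'Donnol \cite{od} proved that $K_{2n+1,2n+1}$ is intrinsically $n$-linked, and left the case of $K_{2n,2n}$ open for every $n>2$. Fleming and Foisy \cite{ff} studied tournaments, where the components of the link must be directed cycles. They showed that the least order of an intrinsically $n$-linked tournament is at most $8(2n-3)^2$, and they called the difference between this least order and $f(n)$ the {\it consistency gap} $cg(n)$. They proved that $cg(2)=2$ and conjectured that $cg(n)$ is non-decreasing.

\begin{cor}\label{exact}
For all sufficiently large $n$:
\begin{enumerate}
\item $f(n)=3n$;
\item $K_{a,b}$ is intrinsically $n$-linked if and only if $a,b\geq 2n$;
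\item there is an intrinsically $n$-linked tournament on $3n$ vertices.
\end{enumerate}
In particular $cg(n)=0$ for large $n$, and the conjecture of Fleming and Foisy is false.
\end{cor}

Our thresholds for $n$ come from Ramsey's theorem and are very large. We do not determine $f(n)$ below the threshold.

One may also ask that the components be knotted. Fleming \cite{fl} constructed graphs which force non-split links with all but one component knotted. Flapan, Mellor, and Naimi \cite{fmn} showed that a large enough complete graph forces such a link with every component knotted. We find the exact number of vertices that this requires. Here $a_2$ is the second coefficient of the Conway polynomial.

\begin{thm}\label{knotted}
For all sufficiently large $n$, every embedding of $K_{7n}$ in $\mathbb{R}^3$ contains a non-split link of $n$ components, each of which has odd $a_2$. For every $n$, some embedding of $K_{7n-1}$ does not contain $n$ disjoint non-trivial knots.
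\end{thm}

The links in both theorems are detected by linking numbers mod $2$. Intrinsic $2$-linking can always be detected in this way, by the theorem of Robertson, Seymour, and Thomas \cite{rst}. Naimi \cite[Section 3]{na} asked whether intrinsic $n$-linking likewise implies intrinsic $n$-linking mod $2$. We show that it does not, and that even integer linking numbers are insufficient.

\begin{thm}\label{zero}
For all sufficiently large $n$, there is an intrinsically $n$-linked graph with an embedding in $\mathbb{R}^3$ in which every $n$-component link has a component whose linking number with each of the others is zero.
\end{thm}

The proofs bear a resemblance to those of \cite{fmn}. There the Pigeonhole Principle produces large families of cycles which link one another uniformly. Part of this supply is then spent, using the additivity of linking number, to make a new component which links the rest of the supply. Each new component is made by merging many cycles into one long cycle, and we have no vertices to spare for that. We use additivity in the other direction, to break a cycle into cycles of the least possible length. Our supply is a {\it box}, which consists of all the cycles running through a given sequence of vertex sets. After a box has been made uniform, any subset of it with equally many vertices in each set can be covered exactly by pairwise linked cycles. We cover almost all of the graph with such boxes, and spend part of each box to link it to the next box and to the vertices left over.

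Ramsey's theorem was used to make diagrams of complete bipartite graphs uniform by Negami \cite{ne}. Setting aside flexible pieces in order to finish a covering exactly is the idea of the absorbing method \cite{rrs}. For Theorem \ref{zero} we also attach discs along commutators, as Freedman, Krushkal, and Teichner \cite{fkt} did to show that van Kampen's obstruction is incomplete.

\section{Intrinsic linking without spare vertices}

All graphs are finite and simple, and all embeddings are piecewise linear. We write $\omega(S,T)=\lk(S,T) \bmod 2$, and we say that cycles $S$ and $T$ are {\it linked} if they are disjoint and $\omega(S,T)=1$. As in \cite{fmn}, the {\it mod 2 linking pattern} of a link has a vertex for each component and an edge for each linked pair. If this pattern is connected, then the link is non-split.

We use two standard results. The first is the theorem of Sachs \cite{sa} that every embedding of $K_{3,3,1}$ contains two linked cycles. These are necessarily a triangle through the vertex of degree $6$ and the $4$-cycle on the other four vertices.

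The second is the Product Ramsey Theorem \cite[Section 5.1]{grs}. Given $a_1$, \dots, $a_r$, $c$, and $s$, it provides an $N$ with the following property. If $U_1$, \dots, $U_r$ are sets of size at least $N$ and $\binom{U_1}{a_1}\times\dots\times\binom{U_r}{a_r}$ is colored with $c$ colors, then there are $s$-element subsets $U_i'\subseteq U_i$ for which $\binom{U'_1}{a_1}\times\dots\times\binom{U'_r}{a_r}$ is monochromatic.

Fix $\ell\geq 3$. The lemmas of this section concern an arbitrary graph embedded in $\mathbb{R}^3$. Their constants may depend on $\ell$, but never on the graph or its embedding. The first lemma is our source of linking. When $P$ and $P'$ are single vertices, it is the known fact that $K_{3,3,2}$ always contains linked triangles \cite{ch}.

\begin{lemma}\label{basic}
Let $X$ and $Y$ be the two vertex classes of a subgraph $K_{3,3}$. Let $P$ and $P'$ be disjoint paths, possibly single vertices, which miss $X\cup Y$. Suppose that the first vertex of each path is adjacent to all of $Y$, and the last vertex to all of $X$. For an edge $e=xy$ with $x\in X$ and $y\in Y$, let $P_e$ and $P'_e$ be the cycles $xyP$ and $xyP'$. Then $P_e$ and $P'_{e'}$ are linked for some disjoint edges $e$ and $e'$.
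\end{lemma}

\begin{proof}
In the union of the nine cycles $P_e$, contract $P$ to a point. This gives an embedding of $K_{3,3,1}$ and does not change linking numbers. By the theorem of Sachs, there is an edge $e$ such that $\omega(P_e,J)=1$, where $J$ is the $4$-cycle of $K_{3,3}$ disjoint from $e$.

Consider the four cycles $P'_{e'}$ with $e'$ an edge of $J$. They are all disjoint from $P_e$. Each edge of $P'$ lies in four of them, and each edge joining $P'$ to $J$ lies in two or none. So their sum mod $2$ is $J$, and
$$\sum_{e'\subset J}\omega(P_e,P'_{e'})=\omega(P_e,J)=1.$$
Hence one of the terms is $1$.
\end{proof}

\begin{definition}
A \emph{box} is a sequence $U=(U_1,\dots,U_\ell)$ of disjoint non-empty sets of vertices, called its \emph{sides}, such that every vertex of $U_i$ is adjacent to every vertex of $U_{i+1}$ (indices mod $\ell$). The \emph{cells} of $U$ are the cycles $u_1u_2\cdots u_\ell$ with $u_i\in U_i$. The \emph{size} of $U$ is $\min_i|U_i|$, and $U$ is an \emph{$s$-box} if every side has exactly $s$ vertices. A \emph{sub-box} is obtained by replacing each side with a non-empty subset.
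\end{definition}

We say that two boxes are {\it linked} if they have no vertex in common and every cell of one is linked with every cell of the other. We identify a $1$-box with its only cell.

\begin{definition}
A box is \emph{monotone} if its sides are linearly ordered so that two cells $S$ and $T$ are linked whenever, in every side, the vertex of $S$ precedes the vertex of $T$.
\end{definition}

A sub-box of a monotone box is monotone. The $j$th {\it diagonal cell} of a monotone $s$-box is the cell through the $j$th vertex of each side. The diagonal cells are pairwise linked, and they cover the vertices of the box. Similarly, if we cut every side into consecutive intervals at the same positions, then the $j$th intervals form a sub-box which we call the $j$th {\it block}. Any two different blocks are linked.

\begin{lemma}\label{monotone}
For every $s$, every box of sufficiently large size has a sub-box which is a monotone $s$-box.
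\end{lemma}

\begin{proof}
We may assume that $s\geq 3$. Order each side arbitrarily. A choice of two vertices in each side, together with a vector $\sigma\in\{+,-\}^\ell$, determines disjoint cells $S$ and $T$: in the $i$th side, $S$ takes the smaller vertex if $\sigma_i=+$ and the larger one otherwise, and $T$ takes the other vertex. Color each choice of vertices by the function $\sigma\mapsto\omega(S,T)$.

By the Product Ramsey Theorem, there is an $s$-box in which $\omega(S,T)$ depends only on $\sigma$. By Lemma \ref{basic} this box has two linked cells, so some $\sigma$ gives the value $1$. Now reverse the order of each side for which $\sigma_i=-$.
\end{proof}

Next we need to pass from one box to another. We say that two boxes are {\it adjacent} if there are sets $X$ and $Y$ which are consecutive sides, in either order, of both boxes.

\begin{lemma}\label{two}
For every $s$ there is an $N$ such that any two adjacent boxes $U$ and $U'$ of size at least $N$ have linked sub-boxes $Q$ and $Q'$ which are monotone $s$-boxes. If one side of $U'$ is instead a single vertex not in $U$, then the same holds with $Q'$ a single cell.
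\end{lemma}

\begin{proof}
Let $t\geq 2$ be a size which suffices for Lemma \ref{monotone}, and let $X$ and $Y$ be consecutive sides of both boxes. Shrink each of the other $2\ell-4$ sides, apart from the single vertex if there is one, to $\lfloor N/(2\ell)\rfloor$ vertices. Choosing these subsets one at a time, we can make them pairwise disjoint.

Order $X$ and $Y$. Choose two vertices in $X$, two in $Y$, and one in each of the other sides. As before, each $\sigma\in\{+,-\}^2$ then determines disjoint cells $S$ of $U$ and $S'$ of $U'$. If $N$ is large, the Product Ramsey Theorem lets us shrink every side, apart from the single vertex, to $2t$ vertices so that $\omega(S,S')$ depends only on $\sigma$. By Lemma \ref{basic}, some $\sigma$ gives the value $1$.

Cut each of $X$ and $Y$ into a lower and an upper half, and give one half to $U$ and the other to $U'$ as this $\sigma$ prescribes. The resulting sub-boxes are linked. Finally, apply Lemma \ref{monotone} to each of them, or, for the one containing the single vertex, take any cell.
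\end{proof}

\begin{lemma}\label{chain}
For all $m$ and $s$ there is an $N$ with the following property. Let $Z^0$, \dots, $Z^m$ be boxes of size at least $N$, each adjacent to the next. Then they have pairwise disjoint sub-boxes $Q^0$, \dots, $Q^m$ which are monotone $s$-boxes, each linked with the next. If one side of $Z^m$ is instead a single vertex lying in none of the other boxes, then the same holds with $Q^m$ a single cell.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ follows from Lemma \ref{monotone}. Suppose that $t\geq s$ suffices for $m-1$ and $s$. If $N$ is large, Lemma \ref{two} gives a $t$-box $R$ in $Z^{m-1}$ which is linked with a sub-box $Q^m$ of $Z^m$ of the required kind.

In the boxes $Z^0$, \dots, $Z^{m-1}$, replace each side which equals a side of $Z^{m-1}$ by the corresponding side of $R$, and delete the vertices of $Q^m$ from every other side. Equal sides remain equal, so each box is still adjacent to the next. These boxes miss $Q^m$, the last of them is $R$, and they have size at least $t$ provided that $N\geq t+\ell s$. The induction hypothesis now gives $Q^0$, \dots, $Q^{m-1}$.
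\end{proof}

We now prove Theorem \ref{main}, in a slightly stronger form which we will need in Section 4. We regard $C_\ell[n]$ as the box $(V_1,\dots,V_\ell)$. Theorem \ref{main} is the case $p=0$ of the following proposition.

\begin{prop}\label{cover}
For all $\ell\geq 3$ and $k\geq 1$ there are $N$ and $n_0$ with the following property. Let $n\geq n_0$, let $C_\ell[n]$ be embedded in $\mathbb{R}^3$, and let $W^1$, \dots, $W^p$ be any disjoint sub-boxes of size at least $N$. Then there are disjoint cells $T_1$, \dots, $T_n$, including a cell of each $W^h$, such that $T_i$ and $T_j$ are linked whenever $i\neq j$ are at distance at most $k$ modulo $n$.
\end{prop}

\begin{proof}
Let $t\geq 2k$ be a size which suffices in Lemma \ref{chain} to obtain $2k$-boxes for every $m\leq\ell$. Let $s=(\ell+3)t$, let $N\geq 3$ be a size which suffices in Lemma \ref{monotone} to obtain an $s$-box, and let $n_0=N(s+1)$.

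Choose a monotone $s$-box in each $W^h$. Then keep choosing monotone $s$-boxes among the uncovered vertices, for as long as at least $N$ of them remain in each class. We obtain disjoint monotone $s$-boxes $B^1$, \dots, $B^m$ with $B^h_i\subseteq V_i$, and the same number $r<N$ of vertices is left over in each class. Since $ms=n-r>Ns$, we have $m>N>r$. Label the leftover vertices of $V_i$ as $y_i^1$, \dots, $y_i^r$.

Cut each $B^h$ into $\ell+3$ blocks of size $t$. Starting from the first, call them
$$F^h,\ I^h,\ O^h,\ A^{h,1},\ \dots,\ A^{h,\ell}.$$
We call a sequence of disjoint cells {\it good} if any two of its terms at distance at most $k$ are linked. We will cover the vertices with three kinds of good sequences.

First we join $B^h$ to $B^{h+1}$, where $h$ is taken mod $m$. For $0\leq j\leq \ell$, let
$$Z^j=(I^{h+1}_1,\dots,I^{h+1}_j,O^h_{j+1},\dots,O^h_\ell).$$
Consecutive boxes differ in only one side, so they are adjacent because $\ell\geq3$. Lemma \ref{chain} gives disjoint monotone $k$-boxes $Q^0$, \dots, $Q^\ell$ in these boxes, each linked with the next. List the diagonal cells of $Q^0$, then those of $Q^1$, and so on. This is a good sequence $\Gamma^h$ whose first $k$ terms are cells of $O^h$ and whose last $k$ terms are cells of $I^{h+1}$. It uses $ik$ vertices of $O^h_i$ and $(\ell+1-i)k$ vertices of $I^{h+1}_i$. Thus $\Gamma^{h-1}$ and $\Gamma^h$ together use exactly $(\ell+1)k$ vertices from each side of $B^h$.

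Next we cover the leftover vertices. For $h\leq r$ and $i\leq\ell$, replace the $i$th side of $A^{h,i}$ by $\{y^h_i\}$. This gives a box adjacent to $A^{h,i}$. By Lemma \ref{chain}, it has a cell $S$ which is linked with a monotone $2k$-box in $A^{h,i}$. List $k$ diagonal cells of that box, then $S$, and then the other $k$ diagonal cells. This is a good sequence $\Lambda^{h,i}$ which covers $y^h_i$. The sequences $\Lambda^{h,1}$, \dots, $\Lambda^{h,\ell}$ together use exactly $2k\ell+\ell-1$ vertices from each side of $B^h$.

It follows that, for every $h$, the unused vertices of $B^h$ form a monotone box whose sides have equal size. Its diagonal cells cover these vertices and are pairwise linked. Since $F^h$ has not been touched, the first $t\geq 2k$ diagonal cells are cells of $F^h$. So we can list all of the diagonal cells as a good sequence $\Delta^h$ whose first $k$ terms and last $k$ terms are cells of $F^h$.

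Finally, concatenate the sequences
$$\Delta^h,\ \Lambda^{h,1},\ \dots,\ \Lambda^{h,\ell},\ \Gamma^h$$
for $h=1$, \dots, $m$ in cyclic order, omitting the $\Lambda^{h,i}$ when $h>r$. Every vertex is covered exactly once, so there are $n$ cells. Each piece is good and has at least $2k$ terms. Wherever two pieces meet, the $k$ preceding cells lie in one block of some $B^h$, and the $k$ following cells lie in a different block of the same $B^h$. These blocks are linked. Hence any two cells at cyclic distance at most $k$ are linked.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Take $k=1$ in Theorem \ref{main}. Part (1) holds because $K_{3n}$ contains $C_3[n]$. For part (2), we have $K_{2n,2n}=C_4[n]$, while $n$ disjoint cycles in a bipartite graph use at least $2n$ vertices from each class. For part (3), direct the edges of $C_3[n]$ from $V_i$ to $V_{i+1}$, and add arbitrarily directed edges within the classes. In this tournament every cell is a directed cycle.
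\end{proof}

Observe that any $k+1$ consecutive cycles in Theorem \ref{main} are pairwise linked. So every complete graph occurs as a mod 2 linking pattern in every embedding of a large enough complete graph. Whether this holds was asked in \cite[Section 2]{fmn}.

\section{Intrinsic linking with knotted components}

In this section we work in an embedded complete graph and take $\ell=7$. We call a $7$-cycle {\it odd} if its $a_2$ is odd, and we call a box {\it odd} if all of its cells are odd. Conway and Gordon \cite{cg} proved that any seven vertices are the vertices of some odd cycle. Given seven disjoint sets, color each choice of one vertex from each set by an ordering of the sets which yields an odd cycle. The Product Ramsey Theorem then gives the following.

\begin{itemize}
\item[$(*)$] For every $s$, any seven sufficiently large disjoint sets of vertices have $s$-element subsets which, in some order, are the sides of an odd box. The same holds if one of the sets is a single vertex, which is left unchanged.
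\end{itemize}

We cannot prescribe the order in $(*)$, so we need a new way to join boxes. By a {\it chain} we mean a sequence of disjoint odd cycles, each linked with the next.

\begin{lemma}\label{oddchain}
There is a $t$ such that the following hold for every odd box $U$ of size at least $t$ and every index $i$.
\begin{enumerate}
\item For every vertex $y$ not in $U$, there is a chain which begins with a cell of $U$, and whose other cycles together use exactly the vertex $y$, twelve vertices of $U_i$, and one vertex of $U_{i+1}$.
\item For every odd box $U'$ of size at least $t$ disjoint from $U$, there is a chain from a cell of $U$ to a cell of $U'$ whose other cycles together use exactly thirteen vertices from each of $U_i$ and $U'_i$, and one vertex from each of $U_{i+1}$ and $U'_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ramsey's theorem there is an $r$ such that every graph on $r$ vertices has nine pairwise adjacent vertices or six pairwise non-adjacent ones. Choose $r$ large disjoint subsets of $U_i$, which we call {\it $X$-clusters}, and regard $Y=U_{i+1}$ as one more cluster. In case (1), add the cluster $\{y\}$. In case (2), add the corresponding clusters in $U'$. Apply $(*)$ in turn to each set of seven clusters. After shrinking the clusters, any seven of them form an odd box in some order, and we fix one such box for each seven. If $t$ is large, the clusters other than $\{y\}$ are still large enough for Lemma \ref{chain} with $m\leq 5$ and $s=1$.

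Join two $X$-clusters if they are consecutive in one of the fixed boxes formed by $Y$ and six $X$-clusters. Among any six $X$-clusters, some two are joined. So there is a set $\mathcal A$ of nine pairwise joined $X$-clusters.

Let $Z$ be any fixed box with six sides in $\mathcal A$. Two of these sides are consecutive, so $Z$ is adjacent to an odd box $Z^1$ formed by $Y$ and six $X$-clusters. In $Z^1$, the side $Y$ is next to some $X$-cluster $X$. Replacing the sides $U_i$ and $U_{i+1}$ of $U$ by $X$ and $Y$ gives a sub-box $Z^0$ of $U$ which is adjacent to $Z^1$.

For (1), let the seventh side of $Z$ be $\{y\}$, and apply Lemma \ref{chain} to $Z^0$, $Z^1$, $Z$.

For (2), choose $\mathcal A'$ in $U'$ in the same way. Say that $(A,A')\in\mathcal A\times\mathcal A'$ is of the {\it first kind} if $A$ and $A'$ are consecutive in a fixed box with six sides in $\mathcal A$. Say that it is of the {\it second kind} if they are consecutive in a fixed box with six sides in $\mathcal A'$. For a given $A'$, any six members of $\mathcal A$ include two which form a pair of the first kind with $A'$. Hence at least five of the nine members do, and at least $45$ of the $81$ pairs are of the first kind. By symmetry at least $45$ are of the second kind, so some pair is of both kinds.

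This pair gives adjacent odd boxes $Z$ and $Z'$, where $Z$ has six sides in $\mathcal A$ and one in $\mathcal A'$, and $Z'$ has six sides in $\mathcal A'$ and one in $\mathcal A$. Extend from $Z$ to $U$ and from $Z'$ to $U'$ as above, and apply Lemma \ref{chain} to the resulting six boxes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knotted}]
Let $t$ be given by Lemma \ref{oddchain}, and let $K_{7n}$ be embedded in $\mathbb{R}^3$. By $(*)$ and Lemma \ref{monotone}, there is an $N$ such that any $N$ vertices contain a monotone odd $22t$-box. So we can choose disjoint boxes $B^1$, \dots, $B^m$ of this kind which cover all but $7r<N$ vertices. If $n$ is large, then $m\geq r$. Label the leftover vertices as $y_i^h$, where $h\leq r$ and $i\leq 7$. Cut each $B^h$ into $22$ blocks of size $t$. Call the first block $F^h$, and call the others $I^{h,i}$, $O^{h,i}$, and $A^{h,i}$ for $i=1$, \dots, $7$.

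For each $h<m$ and each $i$, apply part (2) of Lemma \ref{oddchain}, with index $i$, to $O^{h,i}$ and $I^{h+1,i}$. For each $h\leq r$ and each $i$, apply part (1), with index $i$, to $A^{h,i}$ and $y_i^h$. The resulting chains are disjoint. In each group of seven chains the index $i$ takes every value once, so the group uses equally many vertices from each side of any $B^h$ that it meets.

Thus the unused vertices of $B^h$ form a monotone odd box whose sides have equal size, and we cover them by its diagonal cells. The first diagonal cell lies in $F^h$. It is therefore linked with the other diagonal cells, and with every end of a chain which is a cell of $B^h$. We have now covered all $7n$ vertices by $n$ disjoint odd cycles whose mod 2 linking pattern is connected.

For the second statement, put the vertices of $K_{7n-1}$ on the curve $(x,x^2,x^3)$. Any four of them are affinely independent, so straight edges give an embedding. The affine dependence among any five of them has alternating signs. Hence an edge meets the flat disc spanned by three other vertices only if the five vertices alternate along the curve. Two triangles can form a non-trivial link only if each meets the disc of the other, and this forces all six vertices to alternate. So each $K_6$ subgraph contains exactly one non-trivial link.

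By the theorem of Huh and Jeon \cite{hj} (see also \cite[Theorem 6.1]{survey}), a straight-edge embedding of $K_6$ with exactly one non-trivial link contains no trefoil. The trefoil is the only non-trivial knot which can be formed with at most six straight edges. So every knotted cycle has at least seven vertices, and there cannot be $n$ disjoint ones.
\end{proof}

\section{Intrinsic linking without linking numbers}

In a graph with $3n$ vertices, an $n$-component link must consist of triangles which cover every vertex. This lets us control all such links by counting. We will construct a graph $G$ whose vertices have colors $1$, $2$, and $3$, and in which every $n$-component link must use a triangle from a certain $2$-complex $D$. In this section $\ell=3$, and $N$ and $n_0$ are given by Proposition \ref{cover} for $k=1$.

Let $t'$ be a size which suffices in Lemma \ref{chain} to obtain $N$-boxes for $m\leq 2$. Let $t\geq t'$ be a size which suffices in Lemma \ref{monotone} to obtain a $(t'+9)$-box. Let $H$ be a copy of $K_{t,t}$ whose classes $X$ and $Y$ have colors $1$ and $2$ respectively. We call a closed walk $w=w_0w_1\cdots w_{d-1}$ in $H$, with indices mod $d$, {\it special} if $4\leq d\leq 16$, if $w_{i-1}\neq w_{i+1}$ for all $i$, and if $w$ is zero in $H_1(H;\mathbb Z)$.

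For each special walk $w$, take new vertices $a_0$, \dots, $a_{d-1}$ of color $1$ and a new vertex $c$ of color $2$. Attach a disc along $w$ which is made of the faces
$$w_iw_{i+1}a_i,\qquad w_ia_{i-1}a_i,\qquad ca_{i-1}a_i\qquad(0\leq i<d).$$
Whenever $w_i$ has color $1$, divide the face $w_ia_{i-1}a_i$ into three faces by a new central vertex $b_i$ of color $2$. Let $D$ be the union of $H$ and all of these discs. Every face of $D$ has colors $1$, $1$, $2$. Since the discs are attached along null-homologous walks, inclusion induces an isomorphism $H_1(H;\mathbb Z)\to H_1(D;\mathbb Z)$.

Every $3$-cycle of $D$ is null-homologous in $D$. To see this, note that $H$ is bipartite, and that a $3$-cycle through $c$ or $b_i$ bounds a face. Any other $3$-cycle contains one or two of the vertices $a_i$ of a single disc, since $d\geq 4$. If it contains one, it is $w_iw_{i+1}a_i$. If it contains two, it is $w_ia_{i-1}a_i$, since $w_{i-1}\neq w_{i+1}$. Each of these bounds a face or a subdivided face.

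Now let $M$ be a complete tripartite graph disjoint from $D$, whose classes have colors $1$, $2$, and $3$. Choose their sizes so that $D$ and $M$ together have
$$n+1,\qquad n,\qquad n-1$$
vertices of colors $1$, $2$, and $3$ respectively. We take $n\geq n_0+|V(D)|$, and so large that $M$ contains a $t$-box $U$ and a $t$-box $U^v$ for each vertex $v$ of $D$, all disjoint and with $i$th side of color $i$. The graph $G$ consists of $M$, the $1$-skeleton of $D$, and the following edges. Each vertex $v$ of $D$ is joined to all vertices of $U^v$ whose color differs from its own. Each vertex of $H$ is also joined to all vertices of $U$ whose color differs from its own.

\begin{lemma}\label{bad}
The graph $G$ has an embedding in which every $n$-component link has a component whose linking number with each of the others is zero.
\end{lemma}

\begin{proof}
Call the edges of $D$ which are not in $H$ {\it new}, and let $G_0$ be $G$ with the new edges deleted. A new edge has an endpoint $v$ outside $H$. The neighbors of $v$ in $M$ lie in $U^v$, and they have no other neighbor in $D$. So any triangle of $G$ which contains a new edge lies in $D$.

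Consider $n$ disjoint cycles in $G$. They are triangles which cover all $3n$ vertices. No edge joins two vertices of color $3$, so exactly one of these triangles, say $\tau$, has no vertex of color $3$. Then $\tau$ has an edge whose endpoints have the same color. Such an edge is new, so $\tau$ lies in $D$. Each of the other triangles has a vertex of color $3$, so it does not lie in $D$, and hence it lies in $G_0$.

Start with any embedding of $G$ and a regular projection, and orient the edges. For an edge $e$ of $G_0$ and an edge $g$ of $D$, let $\phi_e(g)$ be the sum of the signs of the crossings at which $g$ passes over $e$. We regard $\phi_e$ as a $1$-cochain on $D$. The map $H^1(D;\mathbb Z)\to H^1(H;\mathbb Z)$ is onto, and every coboundary on $H$ extends to a coboundary on $D$. So there is a cocycle $\psi_e$ on $D$ which agrees with $\phi_e$ on every edge of $H$.

We now add twists, as in \cite[Proposition 2]{fmn}. For each new edge $g$ and each edge $e$ of $G_0$, push a thin finger out of $g$ and wind its tip $\psi_e(g)-\phi_e(g)$ times around $e$. The crossings along the length of the finger cancel in pairs. So this changes $\phi_e(g)$ to $\psi_e(g)$. It changes no other value $\phi_{e'}(g')$, since $g$ is not an edge of $G_0$. In the resulting embedding, every $\phi_e$ is a cocycle.

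Since $\tau$ is null-homologous in $D$, we have $\phi_e(\tau)=0$ for all $e$. Thus for every cycle $T$ of $G_0$ which is disjoint from $\tau$,
$$\lk(\tau,T)=\sum_{e\subset T}\pm\phi_e(\tau)=0.$$
The embedding does not depend on the choice of the $n$ cycles, so this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
By Lemma \ref{bad}, it remains to show that $G$ is intrinsically $n$-linked. Let $G$ be embedded in $\mathbb{R}^3\subset S^3$. The box $(X,Y,U_3)$ contains a monotone $(t'+9)$-box. Cut it into three blocks $B^1$, $B^2$, $B^3$ of size $3$, and a block $B^4=(X',Y',Z')$ of size $t'$.

For $j\leq 3$, the theorem of Sachs gives a cell $T_j$ of $B^j$ which is linked with a $4$-cycle $J_j$ of $H$ whose vertices are in $B^j$. As in Lemma \ref{basic}, $J_j$ is the sum mod $2$ of four cells of $B^j$. For $i\neq j$, all four are linked with $T_i$. Therefore
\begin{equation}\label{matrix}
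\omega(T_i,J_j)=1\quad\text{if and only if}\quad i=j.
\end{equation}

Next apply Lemma \ref{chain} to the boxes $(X',Y',Z')$, $(U_1,Y',Z')$, and $(U_1,U_2,Z')$. We obtain a cell $T_4$ of the first, a cell $T_5$ of the second, and an $N$-box $W$ in the third, which are disjoint and each linked with the next. The cells $T_1$, \dots, $T_4$ are pairwise linked because they lie in different blocks.

Let $L_0=T_1\cup T_2\cup T_3$ and $\pi=\pi_1(S^3-L_0)$. Since $L_0$ is non-split, its complement is aspherical \cite{pa}. The complement also has the homotopy type of a $2$-complex, so $\pi$ has cohomological dimension at most $2$. Hence $\pi$ is torsion-free and does not contain $\mathbb Z^3$, and every finitely generated abelian subgroup of $\pi$ is generated by two elements.

Let $H'$ be the subgraph $K_{6,6}$ of $H$ induced by the vertices of $J_1$, $J_2$, and $J_3$. It misses $T_1$, \dots, $T_5$. By \eqref{matrix}, the image of $\pi_1(H')$ in $\pi$ maps onto $H_1(S^3-L_0;\mathbb Z_2)=\mathbb Z_2^3$. So this image is not abelian. Now $\pi_1(H')$ is generated by the $4$-cycles through a fixed edge, based at an end of that edge. Thus the commutator of some two of these is non-trivial in $\pi$. Cyclically reducing this commutator gives a special walk $w$ in $H'$ which is not null-homotopic in $S^3-L_0$.

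The $1$-skeleton of the disc attached along $w$ misses $T_1$, \dots, $T_5$. If the boundary of each of its faces were null-homotopic in $S^3-L_0$, then $w$ would be too. So some face has a boundary $\tau$ which is not null-homotopic in $S^3-L_0$.

We now complete $\tau$, $T_1$, \dots, $T_5$ to a link of $n$ triangles. Let $v$ be a vertex of $D$ on none of these triangles. Replacing the side of $U^v$ which has the color of $v$ by $\{v\}$ gives a box adjacent to $U^v$. By Lemma \ref{chain}, this box has a cell $T_v$ which is linked with an $N$-box $W^v$ in $U^v$.

The triangles chosen so far are disjoint and cover the vertices of $D$. There are at most $|V(D)|$ of them, since each contains a vertex of $D$. The triangle $\tau$ has colors $1$, $1$, $2$, and each of the others has colors $1$, $2$, $3$. So the uncovered vertices span a copy of $C_3[n']$ in $M$ with $n'\geq n_0$, and this copy contains $W$ and all of the $W^v$. By Proposition \ref{cover}, we can cover its vertices by disjoint triangles which have a connected mod 2 linking pattern and include a cell of $W$ and of each $W^v$.

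Thus the $n-1$ triangles other than $\tau$ form a link $L\supseteq L_0$ whose mod 2 linking pattern is connected. Suppose that a sphere splits $L\cup\tau$. Since $L$ is non-split, the sphere separates $\tau$ from $L$. Then $\tau$ lies in a ball in $S^3-L_0$, and so is null-homotopic there. This contradiction shows that $L\cup\tau$ is a non-split link of $n$ components.
\end{proof}

\end{document}
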